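\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\TT{{\mathbb T}}
\def\Th{\Theta}
\def\Ub{\boldsymbol U}
\def\uu{\boldsymbol u}
\def\MM{\boldsymbol M}
\def\kk{\boldsymbol k}
\def\MGz{\text{MG}_{0}}
\def\MGk{\text{MG}_{\kappa}}
\def\eps{\epsilon}
\renewcommand\hat{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Ill-posedness and instability of the MG equations]{On an elementary proof of ill-posedness and nonlinear instability for the magneto-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

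\begin{document}

\begin{abstract}
Friedlander and Vicol proved that the non-diffusive magneto-geostrophic equation is Lipschitz ill-posed in Sobolev spaces. We deduce this theorem from a differential inequality for one explicit quadratic form, without spectral theory or compactness. The proof applies near every non-constant smooth stratified state, and it also excludes H\"older dependence on the data with any exponent above $1/2$. A separate short argument recovers their nonlinear instability theorem for the diffusive equation, with the $L^2$ energy estimate in place of De Giorgi theory.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In an active scalar equation, the transported quantity determines the velocity that transports it. When this velocity is rougher than the scalar, the Cauchy problem may fail to be well-posed at any finite order of smoothness. A physical example is Moffatt's model \cite{Moffatt} for buoyancy in the Earth's fluid core, the \emph{magneto-geostrophic} (MG) equation
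\begin{align}
\partial_t\Th+\Ub\cdot\nabla\Th=S+\kappa\Delta\Th,\qquad \Ub=\MM\Th, \label{eq:MG}
\end{align}
posed on $\TT^3=[0,2\pi]^3$. Here $\kappa\ge0$, the source $S(x)$ is smooth, and $\MM=(M_1,M_2,M_3)$ is the divergence-free Fourier multiplier with symbols
\begin{align}
\hat M_1&=\frac{2\Omega k_2k_3|\kk|^2-\mu k_1k_2^2k_3}{D},&
\hat M_2&=\frac{-2\Omega k_1k_3|\kk|^2-\mu k_2^3k_3}{D},&
\hat M_3&=\frac{\mu k_2^2(k_1^2+k_2^2)}{D} \label{eq:M}
\end{align}
for $k_3\ne0$, where $D=4\Omega^2k_3^2|\kk|^2+\mu^2k_2^4$ and $\Omega,\mu>0$ are physical constants. For $k_3=0$ the symbols are zero. Bounding $D$ below by $4\Omega^2|k_3||\kk|^2$ in the terms containing $\Omega$, and by $4\Omega\mu k_2^2|\kk|$ in the terms containing $\mu$, one finds
\begin{align}
|\hat\MM(\kk)|\le C|\kk|. \label{eq:order}
\end{align}
We write $\MGz$ for \eqref{eq:MG} with $\kappa=0$ and $S=0$, and $\MGk$ for the case $\kappa>0$.

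The $\MGk$ equation is globally well-posed \cite{FV0}. The main theorem of Friedlander and Vicol \cite{FV} is that $\MGz$, on the other hand, has no Lipschitz solution map between Sobolev spaces $Y\subset X\subset W^{1,4}$. Their proof has four steps. Continued fractions, in the manner of Meshalkin and Sinai \cite{MS}, give arbitrarily large eigenvalues for the linearization about $a\sin(mx_3)$. The eigenfunctions are shown to be smooth. A uniqueness theorem is proved for the linearized equation. Finally, a compactness argument passes from the nonlinear equation to the linear one. This scheme was later applied to fractional diffusion \cite{FRV}, to singular porous media equations \cite{FGSV}, and to Gevrey classes \cite{FSW}. In related models, unstable eigenvalues have been obtained by maximizing a Rayleigh quotient \cite{BMN} or by reduction to a compact self-adjoint operator \cite{Choi}. Such methods offer a substitute for the first step, but they still require constructing eigenfunctions and then passing to the nonlinear problem.

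The proof given here needs none of the four steps. Let $\theta$ be a perturbation of a steady state $F(x_3)$, and let $B\theta$ be the part of its vertical velocity at horizontal frequencies $(\pm j^2,\pm j)$, the frequencies singled out in \cite{FV}. We follow the quantity
\begin{align*}
W=-\int_{\TT^3}F'\,(B\theta)^2-\lambda\int_{\TT^3}\theta\,B\theta
\end{align*}
along the \emph{nonlinear} flow. Completing a square shows that $\dot W\ge2\lambda W$ up to an error quartic in $\theta$, and an explicit trigonometric polynomial makes $W$ positive with $\lambda$ of order $j^2$. Ill-posedness follows by integrating in time (Theorem~\ref{thm:main}). The conclusion is somewhat stronger than that of \cite{FV}: the profile $F$ is any non-constant smooth function, $W^{1,4}$ is relaxed to $H^1$, and H\"older exponents above $1/2$ are excluded.

The ideas behind this computation are classical. Proving instability with an indefinite function that grows where it is positive is Chetaev's method \cite{Chetaev}. Exponential growth was derived from a trial function, without normal modes, by Laval, Mercier and Pellat \cite{LMP}. The identity for $\dot W$ is of the kind used in logarithmic convexity arguments \cite{AN}, and H\"older formulations of ill-posedness appear in \cite{Metivier}. Positivity of $W$ means that a Rayleigh quotient exceeds $\lambda$. The analogous quotient for the porous media equation is used in \cite{BMN}, where it is also tested on functions supported in the unstably stratified layer. What we add is the observation that, for $\MGz$, the localized form $W$ absorbs the nonlinearity directly.

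Lastly, we revisit the second result of \cite{FV}, that linear instability implies nonlinear instability in $L^2$ when $\kappa>0$. The proof in \cite{FV} rests on a uniform-in-time $H^2$ bound derived from De Giorgi estimates. Like \cite{FPS,FV}, we use the bootstrap method of Guo and Strauss \cite{GS}, and as in \cite{GHS} an energy estimate controls a strong norm by a weak one. By taking the weak norm to be a negative Sobolev norm, we need only the $L^2$ energy estimate. The form $W$ then supplies linearly unstable examples. Section~\ref{sec:nondiff} does not depend on this part.

Throughout, the torus carries its normalized measure, $\ip{\cdot}{\cdot}$ is the $L^2$ pairing, and solutions are real-valued distributional solutions. The only property of a Sobolev space $Y$ that we use is that, for some $n$, smooth functions $f$ of zero vertical mean belong to $Y$ and satisfy $\|f\|_Y\le C\|f\|_{C^n}$.

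\section{The non-diffusive equation}\label{sec:nondiff}

Fix a non-constant $F\in C^\infty(\TT)$ with zero mean, for instance $a\sin(mx_3)$. Constants in this section may depend on $F,\Omega,\mu$, but not on $j$, $\eps$ or $T$. The symbols \eqref{eq:M} vanish when $k_1=k_2=0$, so $F(x_3)$ is a steady state of $\MGz$ with zero velocity. Hence $\Th=F+\theta$ solves $\MGz$ exactly when
\begin{align}
\partial_t\theta+F'(x_3)M_3\theta=f \label{eq:pert}
\end{align}
holds with $f=-\MM\theta\cdot\nabla\theta$.

\subsection{Growth for the linearized $\MGz$ equation with a source}

We first treat $f$ as an arbitrary source term.

\begin{theorem}[\bf Linear ill-posedness]\label{thm:linear}
There are constants $A,C>0$ and trigonometric polynomials $\psi_j$, $j\ge1$, with zero vertical mean and $\|\psi_j\|_{C^n}\le C_nj^{2n}$ for all $n$, such that the following holds. If $\theta\in L^\infty(0,T;L^2)$ solves \eqref{eq:pert} with $f\in L^\infty(0,T;L^1)$ and $\theta(0)=\eps\psi_j$, then
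\begin{align}
\eps^2\le Cj^4e^{-2j^2T/A}\,\|\theta\|_{L^\infty(0,T;L^2)}^2+C\|f\|_{L^\infty(0,T;L^1)}^2. \label{eq:key}
\end{align}
In particular, given $T,K>0$ and a Sobolev space $Y$, for large $j$ the equation with $f=0$ and datum $\psi_j$ has no solution with $\|\theta\|_{L^\infty(0,T;L^2)}\le K\|\psi_j\|_Y$.
\end{theorem}

Let $B$ be the Fourier multiplier whose symbol $b(\kk)$ equals $\hat M_3(\kk)$ when $(|k_1|,|k_2|)=(j^2,j)$, and is zero otherwise. It is symmetric and non-negative. By \eqref{eq:M}, $b(\kk)\le\mu j^2/(4\Omega^2k_3^2)$ for $k_3\neq0$, and so
\begin{align}
\|B\theta\|_{L^2}\le Cj^2\|\theta\|_{L^2},\qquad
\ip{Bf}{f}\le\|f\|_{L^1}^2\sum_{\kk}b(\kk)\le Cj^2\|f\|_{L^1}^2. \label{eq:B}
\end{align}
Multiplication by $F'(x_3)$ does not change $k_1$ or $k_2$, whence
\begin{align}
B(F'M_3\theta)=B(F'B\theta). \label{eq:commute}
\end{align}
For $\lambda>0$ we define
\begin{align}
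W(\theta)=-\ip{F'B\theta}{B\theta}-\lambda\ip{\theta}{B\theta}. \label{eq:W}
\end{align}

\begin{lemma}\label{lem:growth}
If $\theta\in L^\infty(0,T;L^2)$ solves \eqref{eq:pert} with $f\in L^\infty(0,T;L^1)$, then $W(\theta(t))$ is Lipschitz on $[0,T]$, and for a.e.\ $t$
\begin{align}
\frac{d}{dt}W(\theta)\ge2\lambda W(\theta)-\frac12\ip{Bf}{f}. \label{eq:growth}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
For fixed $j$ we have $b(\kk)=O(|\kk|^{-4})$, so $B$ maps $H^{-2}$ to $H^2$ and $W$ is a bounded quadratic form on $H^{-2}$. Since $L^1\subset H^{-2}$, equation \eqref{eq:pert} shows that $\theta$ is Lipschitz in time with values in $H^{-2}$. Thus the chain rule applies.

Put $h=-F'B\theta-\lambda\theta$. Then $W(\theta)=\ip{h}{B\theta}$, and $B\partial_t\theta=B(h+\lambda\theta+f)$ by \eqref{eq:pert} and \eqref{eq:commute}. Since $B$ is symmetric,
\begin{align*}
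\frac{d}{dt}W(\theta)=2\ip{h}{B\partial_t\theta}
&=2\lambda W(\theta)+2\ip{h}{Bh}+2\ip{h}{Bf}\\
&=2\lambda W(\theta)+2\ip{h+\tfrac12f}{B(h+\tfrac12f)}-\tfrac12\ip{f}{Bf}.
\end{align*}
The middle term on the last line is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We choose the datum by prescribing its vertical velocity. Let $g(x_3)$ be a real trigonometric polynomial with zero mean such that
\begin{align*}
-\int_\TT F'g^2=2.
\end{align*}
For $F=a\sin(mx_3)$ one can take $g=2(am)^{-1/2}(\sin mx_3-\sin 2mx_3)$. In general $F'<0$ on some interval. Take a non-zero smooth function of zero mean supported there, truncate its Fourier series at a high enough order, and multiply by a constant. Now set
\begin{align*}
\psi_j=2\sin(j^2x_1)\sin(jx_2)\sum_{p\ne0}\frac{\hat g(p)\,e^{ipx_3}}{\hat M_3(j^2,j,p)},
\qquad\text{so that}\qquad B\psi_j=2\sin(j^2x_1)\sin(jx_2)\,g(x_3).
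\end{align*}
The sum is finite, and by \eqref{eq:M}
\begin{align*}
\frac1{\hat M_3(j^2,j,p)}=\frac{4\Omega^2p^2(j^4+j^2+p^2)+\mu^2j^4}{\mu j^2(j^4+j^2)}\le\frac{4\Omega^2p^2(1+p^2)+\mu^2}{\mu j^2}.
\end{align*}
This gives $\|\psi_j\|_{C^n}\le C_nj^{2n}$, and also
\begin{align}
\ip{\psi_j}{B\psi_j}=\sum_{p\ne0}\frac{|\hat g(p)|^2}{\hat M_3(j^2,j,p)}\le\frac{A}{j^2} \label{eq:A}
\end{align}
for a constant $A>0$. With $\lambda=j^2/A$ we therefore have $W(\psi_j)\ge2-1=1$.

Multiply \eqref{eq:growth} by $e^{-2\lambda t}$, integrate over $[0,T]$, and use \eqref{eq:B}:
\begin{align*}
\eps^2\le W(\theta(0))\le e^{-2\lambda T}W(\theta(T))+\frac{Cj^2}{\lambda}\|f\|_{L^\infty(0,T;L^1)}^2.
\end{align*}
Here $j^2/\lambda=A$, and $W(\theta)\le\|F'\|_{L^\infty}\|B\theta\|_{L^2}^2\le Cj^4\|\theta\|_{L^2}^2$. This proves \eqref{eq:key}. The last assertion follows from \eqref{eq:key} with $\eps=1$, because $\|\psi_j\|_Y$ grows at most polynomially in $j$.
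\end{proof}

\subsection{Ill-posedness of the nonlinear $\MGz$ equation in Sobolev spaces}

We use the notion of well-posedness from \cite{FV}, which follows \cite{GN}, but we allow any $X\subset H^1$. For $\Th\in H^1$, the product $\MM\Th\cdot\nabla\Th$ is integrable by \eqref{eq:order}.

\begin{definition}[\bf Lipschitz local well-posedness]\label{def:well}
Let $Y\subset X\subset H^1$ be continuously embedded Banach spaces. We call $\MGz$ locally Lipschitz $(X,Y)$ well-posed if any two data in $Y$ give rise to unique solutions $\Th^{(1)},\Th^{(2)}\in L^\infty(0,T;X)$, and
\begin{align}
\|\Th^{(1)}-\Th^{(2)}\|_{L^\infty(0,T;X)}\le K\|\Th^{(1)}(0)-\Th^{(2)}(0)\|_Y, \label{eq:Lip}
\end{align}
where $T$ and $K$ are positive continuous functions of the $Y$-norms of the two data. Otherwise we call it ill-posed.
\end{definition}

The following theorem contains the main theorem of \cite{FV}, since $W^{1,4}\subset H^1$.

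\begin{theorem}[\bf Nonlinear ill-posedness]\label{thm:main}
There is $c>0$ such that, for all $j\ge1$, every solution $\Th\in L^\infty(0,A/j;H^1)$ of $\MGz$ with datum $F+e^{-j}\psi_j$ satisfies
\begin{align}
\|\Th-F\|_{L^\infty(0,A/j;H^1)}\ge c\,e^{-j/2}. \label{eq:main}
\end{align}
Consequently, $\MGz$ is locally Lipschitz $(X,Y)$ ill-posed for all Sobolev spaces $Y\subset X\subset H^1$. This remains true if $\Th^{(2)}$ is required to be $F$, and if the norm on the right of \eqref{eq:Lip} is raised to any power $\alpha>1/2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta=\Th-F$, and let $\delta$ be the left side of \eqref{eq:main}. By \eqref{eq:order}, the source $f=-\MM\theta\cdot\nabla\theta$ satisfies $\|f\|_{L^1}\le C\delta^2$. With $\eps=e^{-j}$ and $T=A/j$, estimate \eqref{eq:key} reads
\begin{align*}
e^{-2j}\le Cj^4e^{-2j}\delta^2+C\delta^4.
\end{align*}
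Hence $\delta\ge c\min\{j^{-2},e^{-j/2}\}$, which gives \eqref{eq:main} after decreasing $c$.

Suppose that $\MGz$ were well-posed with an exponent $\alpha>1/2$, and take the data $F+e^{-j}\psi_j$ and $F$. By uniqueness, the second solution is $F$ itself. We have $\|e^{-j}\psi_j\|_Y\le Cj^{2n}e^{-j}\to0$ for some $n$, so $T$ and $K$ have finite positive limits as $j\to\infty$. For large $j$ we thus have $A/j<T$, and \eqref{eq:main} yields
\begin{align*}
c\,e^{-j/2}\le C\,(j^{2n}e^{-j})^\alpha.
\end{align*}
This is false for large $j$.
\end{proof}

\begin{remark}[\bf The vertical mean]
The data in Theorem~\ref{thm:main} have zero vertical mean, as the physical model requires. If this constraint is imposed at later times by removing the modes $k_3=0$ from the equation, the proof is unchanged, because $B$ annihilates those modes.
\end{remark}

\section{The critically diffusive equations}\label{sec:diff}

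\subsection{From linear to nonlinear instability}

Let $\kappa>0$. In this subsection we consider \eqref{eq:MG} on $\TT^d$, $d\ge2$, where $\MM$ is any divergence-free Fourier multiplier that preserves real functions and satisfies \eqref{eq:order}. This includes the abstract MG equations of \cite{FV}. A perturbation $\theta$ of a smooth steady state $\Th_0$ obeys
\begin{align}
\partial_t\theta=L\theta-\nabla\cdot(\uu\theta),\qquad \uu=\MM\theta,\qquad
L\theta=\kappa\Delta\theta-\MM\Th_0\cdot\nabla\theta-\uu\cdot\nabla\Th_0. \label{eq:diff}
\end{align}

We recall the standard linear theory (see \cite[Section 1.3]{Henry}). For every real $r$, the operator $L-\kappa\Delta$ is bounded from $H^{r+1}$ to $H^r$. Hence $L$ has compact resolvent and generates an analytic semigroup on $H^r$. Its spectrum consists of eigenvalues, finitely many in each right half-plane. The eigenfunctions are smooth, so the spectrum does not depend on $r$. If $\Lambda$ is the largest real part of an eigenvalue, then
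\begin{align}
\|e^{tL}\|_{H^r\to H^r}\le C_{r,\omega}\,e^{\omega t}\qquad\text{for all }\omega>\Lambda,\ t\ge0. \label{eq:semigroup}
\end{align}

\begin{definition}[\bf Nonlinear stability]
The state $\Th_0$ is $(H^s,L^2)$ stable if, for each $\rho>0$, all data in $H^s$ with small enough $L^2$ norm give rise to solutions $\theta\in C([0,\infty);H^s)$ of \eqref{eq:diff} with $\|\theta(t)\|_{L^2}<\rho$ for a.e.\ $t$. Otherwise it is unstable.
\end{definition}

\begin{theorem}[\bf Linear instability implies nonlinear instability]\label{thm:instability}
If $\Lambda>0$, then $\Th_0$ is $(H^s,L^2)$ unstable for every $s>d/2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:instability}]
Fix $q>d/2+1$ and write $\|\cdot\|_*$ for the $H^{-q}$ norm. Let $L\phi=\sigma\phi$ with $\phi\neq0$ and $\operatorname{Re}\sigma=\Lambda$, taking $\phi$ real if $\sigma$ is real. Since $L\phi$ is a divergence, $\phi$ has zero mean. If $\sigma$ is not real, then $\operatorname{Re}\phi$ and $\operatorname{Im}\phi$ are linearly independent. In either case, $v(t)=\operatorname{Re}(e^{\sigma t}\phi)$ solves $\partial_tv=Lv$ and satisfies
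\begin{align*}
c_1e^{\Lambda t}\le\|v(t)\|_*\le C_1e^{\Lambda t}
\end{align*}
for some $0<c_1\le C_1$. Let $\theta\in C([0,\infty);H^s)$ solve \eqref{eq:diff} with $\theta(0)=\eps v(0)$. It suffices to show that $\|\theta(t)\|_{L^2}$ reaches a positive level independent of $\eps$.

Since $H^s\subset H^1\cap L^\infty$, we have $\partial_t\theta\in C([0,\infty);H^{-1})$ and may pair \eqref{eq:diff} with $\theta$. Both transport terms drop out, and
\begin{align*}
\frac12\frac{d}{dt}\|\theta\|_{L^2}^2+\kappa\|\nabla\theta\|_{L^2}^2=-\ip{\uu\cdot\nabla\Th_0}{\theta}\le C\|\theta\|_{H^1}\|\theta\|_{L^2}.
\end{align*}
The interpolation inequality $\|\theta\|_{L^2}\le\eta\|\theta\|_{H^1}+C_\eta\|\theta\|_*$, with $\eta$ small, turns this into
\begin{align}
\frac{d}{dt}\|\theta\|_{L^2}^2+\kappa\|\theta\|_{H^1}^2\le C\|\theta\|_*^2. \label{eq:energy}
\end{align}
Suppose that
\begin{align}
\|\theta(\tau)\|_*\le2C_1\eps e^{\Lambda\tau}\qquad\text{for }0\le\tau\le t. \label{eq:boot}
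\end{align}
Multiplying \eqref{eq:energy} by $e^{-3\Lambda\tau/2}$ and integrating, we get
\begin{align*}
\kappa\int_0^te^{-3\Lambda\tau/2}\|\theta\|_{H^1}^2\,d\tau\le\|\theta(0)\|_{L^2}^2+C\eps^2\int_0^te^{\Lambda\tau/2}\,d\tau\le C\eps^2e^{\Lambda t/2}.
\end{align*}
By the choice of $q$ we have $\|\nabla\cdot(\uu\theta)\|_*\le C\|\uu\theta\|_{L^1}\le C\|\theta\|_{H^1}^2$. Duhamel's formula in $H^{-q}$ and \eqref{eq:semigroup} then give
\begin{align}
\|\theta(t)-\eps v(t)\|_*\le C\int_0^te^{3\Lambda(t-\tau)/2}\|\theta\|_{H^1}^2\,d\tau\le C_2\,\eps^2e^{2\Lambda t}. \label{eq:duhamel}
\end{align}
Let $\rho_0=c_1/(2C_2)$, and for $\eps<\rho_0$ define $T_\eps$ by $\eps e^{\Lambda T_\eps}=\rho_0$. For $t\le T_\eps$, the right side of \eqref{eq:duhamel} is at most $\frac12c_1\eps e^{\Lambda t}$, which improves the constant $2C_1$ in \eqref{eq:boot} to $\frac32C_1$. By continuity, \eqref{eq:boot} and \eqref{eq:duhamel} hold up to time $T_\eps$. We conclude that $\|\theta(T_\eps)\|_{L^2}\ge\|\theta(T_\eps)\|_*\ge c_1\rho_0/2$.
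\end{proof}

\subsection{Unstable steady states of the $\MGk$ equation}

We return to the operator \eqref{eq:M}. With $F$ as in Section~\ref{sec:nondiff} and $a>0$, the function $\Th_0=aF(x_3)$ is a steady state for the source $S=-\kappa aF''$. The next result extends the example in \cite{FV}, including its growth rate $a^2/\kappa$, from sinusoidal to general profiles.

\begin{proposition}[\bf Unstable stratifications]\label{prop:example}
There are $\kappa_0,c>0$, depending only on $F,\Omega,\mu$, such that $\Lambda\ge ca^2/\kappa$ whenever $0<\kappa\le a\kappa_0$. In this range $aF$ is $(H^s,L^2)$ unstable for every $s>3/2$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Dividing $L$ by $a$, we reduce to $a=1$, so that $L=\kappa\Delta-F'M_3$. Take $B$, $\psi_j$ and $\lambda=j^2/A$ as in Section~\ref{sec:nondiff}. By \eqref{eq:commute}, the operator $BL=\kappa B\Delta-BF'B$ is symmetric, and
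\begin{align*}
W_\kappa(\theta):=\ip{(L-\lambda)\theta}{B\theta}=W(\theta)+\kappa\ip{\Delta\theta}{B\theta}\le W(\theta)\le Cj^4\|\theta\|_{L^2}^2.
\end{align*}
The frequencies of $\psi_j$ satisfy $|\kk|^2\le Cj^4$. Thus \eqref{eq:A} gives $W_\kappa(\psi_j)\ge1-\kappa j^2/(2\kappa_0)$ for some constant $\kappa_0>0$. For $\kappa\le\kappa_0$, let $j$ be the integer part of $(\kappa_0/\kappa)^{1/2}$. Then $W_\kappa(\psi_j)\ge1/2$ and $\lambda\ge\kappa_0/(4A\kappa)$.

With $\theta=e^{tL}\psi_j$ and $h=(L-\lambda)\theta$, we have
\begin{align*}
\frac{d}{dt}W_\kappa(\theta)=2\ip{h}{BL\theta}=2\ip{h}{Bh}+2\lambda W_\kappa(\theta)\ge2\lambda W_\kappa(\theta).
\end{align*}
Hence $\|e^{tL}\psi_j\|_{L^2}\ge cj^{-2}e^{\lambda t}$ for all $t\ge0$, and \eqref{eq:semigroup} forces $\Lambda\ge\lambda$. Nonlinear instability follows from Theorem~\ref{thm:instability}.
\end{proof}

\end{document}
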